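# ONE-SIDED ISOMORPHISMS OF HIDDEN MARKOV CHAINS CAN BE MADE FINITE-STATE

Claude

*Autonomous unpublished manuscript*

Ashley, Marcus and Tuncel showed in 1997 that one-sided isomorphism of finite Markov chains is governed by finite combinatorial data, and that it can be decided by an algorithm.

We solve the corresponding problem for hidden Markov chains and, more generally, for ergodic processes of finite rank. Two such processes are measurably isomorphic as one-sided shifts if and only if some isomorphism between them is carried out by a finite machine which permutes the letters as it reads them. No positivity or mixing is assumed.

The algorithm, however, has no extension. For hidden Markov chains with rational parameters, one-sided isomorphism is recursively enumerable but undecidable.

**1. Introduction.** In 1997 Ashley, Marcus and Tuncel [3] classified finite Markov chains up to one-sided isomorphism. Such an isomorphism is a stationary coding which is causal and has a causal inverse. This is a much finer relation than two-sided isomorphism, for which entropy is a complete invariant among mixing Markov chains and their factors [15]. This paper treats the one-sided problem for hidden Markov chains, for which we know of no earlier classification.

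A *process* will mean a stationary ergodic sequence $\{Y_n\}$ with values in a finite alphabet $A$. Write $P$ for its law, and $P_w$ for the conditional law of $(Y_1,Y_2,\ldots)$ given that the past ends with the word $w$. The process has *finite rank* if the measures $P_w$ span a finite-dimensional space. The main examples are *hidden Markov chains*, for which

$$P(a_1\cdots a_n)=\pi M(a_1)\cdots M(a_n)e.$$

Here the $M(a)$ are nonnegative matrices whose sum is an irreducible transition matrix with stationary vector $\pi$, and $e$ is a column of 1's. Stationary ergodic outcome sequences of repeated measurements on a finite-dimensional quantum system also have finite rank.

Let $X$ be the set of *pasts* $x=(\ldots,x_{-1},x_0)$. We write $xa$ for $x$ followed by the letter $a$, and $T$ for the map which deletes the last letter. By adding letters of probability zero, we may give any two processes the same alphabet. An *isomorphism* from $P$ to $P'$ is a measure-preserving map $\varphi:(X,P)\to(X,P')$, invertible modulo null sets, with $\varphi T=T\varphi$.

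A *machine* consists of a finite set $Q$, a transition map $\delta:Q\times A\to Q$, and a permutation $\sigma_q$ of $A$ for each $q\in Q$. An isomorphism $\varphi$ is *finite-state* if there are a machine and a measurable map $q:X\to Q$ such that, almost surely,

$$q(xa)=\delta(q(x),a),\qquad \varphi(xa)=\varphi(x)\,\sigma_{q(x)}(a).$$

In this language, the Markov theory gives the following. See also [6], and [14] for a recent discussion.

THEOREM A ([3]). *Two irreducible finite Markov chains are isomorphic if and only if there is a finite-state isomorphism between them. Whether this happens can be determined effectively from the transition matrices.*

The proof of Theorem A works with finite weighted graphs. For a hidden Markov chain, the vertices would have to be the possible predictions, that is, the conditional laws of the future given the whole past. There are usually uncountably many of these [5]. They need not depend continuously on the past, and the symmetries which an isomorphism can exploit may be present at some predictions and absent at others.

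We work instead with linear subspaces of predictions. Theorem 1 shows that the pairs of predictions which differ only by a relabeling are described by finitely many subspaces. From a measurable isomorphism we extract a countable family of smaller subspaces, called links, which can be steered together from either side. We cover this family by finitely many subspaces and build a machine on them. Two marker words, a short one in the output and a very long one in the input, make the state of the machine recoverable from either past. The outcome is our main result.

THEOREM 2. *For nonperiodic processes $P$ and $P'$ of finite rank, the following are equivalent.*

(a) *$P$ and $P'$ are isomorphic.*

(b) *There is a merging family of links between $P$ and $P'$.*

(c) *There is a finite-state isomorphism from $P$ to $P'$.*

[The terms in (b) are defined in Section 4. A *periodic* process is one carried by a single periodic orbit. Such processes are classified by their period, and their isomorphisms are plainly finite-state.]

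So the first assertion of Theorem A extends in full. In Theorem 3 we show that the second fails for hidden Markov chains, although an isomorphism, when one exists, can always be found and verified. The examples at the end show, among other things, that "finite-state" cannot be replaced by "finitary."

The study of causal codings goes back to Rosenblatt [17] and to Parry and Walters [16]. Hoffman and Rudolph [11] characterized the endomorphisms isomorphic to a uniform Bernoulli shift, and Rubshtein [18] classified a family of countable-state Markov shifts. In those two settings the conditional probabilities of the next letter take only countably many values, which is generally false here.

Several of our tools are adapted from earlier work. The use of smallest subspaces of positive probability follows Furstenberg [9]. Lemma 2 writes all predictions linearly in terms of one dominating law, a device used by Kochman and Reeds [13] and, for quantum trajectories, in [4]. The relatively independent joining in Lemma 3 is in the spirit of [2]. The relation $\approx$ in Section 4 is a version of the stability relation of [8], and synchronizing a coding by adding memory goes back to [1].

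**2. Notation and preliminaries.** Through Section 4, all processes are nonperiodic and of finite rank. We use the same letter $P$ for the laws of the past and of the future.

For a signed measure $\mu$ on $A^{\mathbb N}$ and a word $u$, let $\mu[u]$ be the mass of the cylinder of $u$. Define the signed measure $\mu u$ by $(\mu u)[w]=\mu[uw]$. We write $u_{\le k}$ for the first $k$ letters of a word or sequence $u$.

Let $V$ be the span of the measures $P_w$. It is invariant under the linear maps $\mu\mapsto\mu a$. Since $P_w\le P/P(w)$, every element of $V$ has a bounded density with respect to $P$. Let $P_x$ be the conditional law of the future given the past $x$. By martingale convergence, $P_x\in V$ almost surely, and

(1) $$P_xa=P_x[a]\,P_{xa}.$$

Primes indicate the same objects for $P'$.

Every conull set of pasts contains a conull subset which, along with $x$, contains each $xu$ with $P_x[u]>0$. We always work on such a subset, so that almost sure identities like (1) can be iterated.

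The entropy $h(P)$ is positive. Otherwise $P_x$ would be a point mass belonging to $V$, so $P$ would have an atom and would be periodic.

Two facts about finite unions of subspaces of a finite-dimensional real vector space will be used repeatedly. A subspace contained in such a union lies in one of its members. Also, a decreasing sequence of such unions is eventually constant, because they are algebraic sets.

Call $x\mapsto H_x$ an *enclosure* if it is a measurable, countably valued choice of a subspace of $V$ with $P_x\in H_x$ almost surely.

LEMMA 1. *There is an enclosure $W_x$ which is almost surely contained in every other enclosure. It satisfies $W_{xa}=W_xa$ for almost every $x$ and every $a$ with $P_x[a]>0$.*

PROOF. The intersection of two enclosures is an enclosure. So we can choose a decreasing sequence of enclosures whose expected dimensions tend to the infimum. At each $x$ the sequence is eventually constant. Its limit $W_x$ is therefore an enclosure of least expected dimension, and intersecting it with another enclosure cannot change it.

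By (1), $x\mapsto W_{Tx}x_0$ is an enclosure, so $W_x\subseteq W_{Tx}x_0$. The latter has dimension at most $\dim W_{Tx}$. Since $\dim W_x$ and $\dim W_{Tx}$ have the same mean, the inclusion is almost surely an equality. $\square$

Let $\mathcal W$ be the set of values which $W_x$ takes with positive probability. For any subspace $H$, we obtain an enclosure by choosing $H$ when $P_x\in H$ and $V$ otherwise. Hence

(2) $$P\{x:W_x=W,\ P_x\in H\}>0\quad\Longrightarrow\quad W\subseteq H.$$

The same then holds when $H$ is a finite union of subspaces.

Suppose $W\in\mathcal W$ and $Wu\ne0$. Applying (2) to the kernel of $\mu\mapsto\mu u$ shows that $P_x[u]>0$ for almost every $x$ with $W_x=W$. In particular $Wu\in\mathcal W$. By ergodicity, every member of $\mathcal W$ arises from $W$ in this way.

Choose densities with respect to $P$ for a basis of $V$. This gives linear functionals $\beta_y$ on $V$, indexed by futures $y$, with $(d\mu/dP)(y)=\beta_y(\mu)$. If $W\neq0$, then $\beta_y$ is nonzero on $W$ for a set of $y$ of positive probability.

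LEMMA 2. *Let $f$ be a countably valued measurable function on $X$. There are integers $n_k$ and functions $f_k$ on words such that almost every future $y$ has the following property. If $W\in\mathcal W$ and $\beta_y$ is nonzero on $W$, then for almost every $x$ with $W_x=W$ we have $P_x[y_{\le n}]>0$ for all $n$, and*

$$f(xy_{\le n_k})=f_k(y_{\le n_k})\qquad\text{for all large }k.$$

PROOF. Choose $f_k$ depending only on the last $n_k$ letters, with $P(f\ne f_k)\le2^{-k}$. By stationarity and the Borel–Cantelli lemma, both conclusions hold almost surely under the joint law of past and future.

That law has density $\beta_y(P_x)$ with respect to $P\times P$. By Fubini's theorem, for almost every $y$, almost every $x$ at which a conclusion fails has $P_x\in\ker\beta_y$. Now apply (2). $\square$

**3. Equivalent pairs form finitely many subspaces.** A *relabeling* is a bijection $\psi$ of the set of finite words which preserves lengths and prefixes. Two signed measures are *equivalent*, written $\mu\sim\mu'$, if some relabeling satisfies $\mu[w]=\mu'[\psi w]$ for all $w$. Equivalent measures have the same total mass. Put

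$$R=\{(\mu,\mu')\in V\times V':\mu\sim\mu'\}.$$

Pairs of words act linearly on $V\times V'$ by $(\mu,\mu')(u,v)=(\mu u,\mu'v)$. Write $\mathrm{pr}$ and $\mathrm{pr}'$ for the two projections. Only $0$ is equivalent to $0$, so both projections are injective on every subspace contained in $R$.

THEOREM 1. *The set $R$ is a finite union of subspaces. For every subspace $S\subseteq R$ there is a permutation $\sigma$ of $A$ such that*

(3) $$S(c,\sigma c)\subseteq R\qquad\text{for all }c\in A.$$

*If $S(a,b)\subseteq R$, then $\sigma$ can be chosen with $\sigma a=b$.*

PROOF. Let $R_n$ be the set of pairs for which some relabeling satisfies $\mu[w]=\mu'[\psi w]$ for all $|w|\le n$. The $R_n$ are finite unions of subspaces and they decrease, so they are eventually constant. Their intersection is $R$, by König's lemma.

For each $\sigma$, the set $R_\sigma$ of pairs $z$ with $z(c,\sigma c)\in R$ for all $c$ is therefore a finite union of subspaces. Each $(\mu,\mu')\in R$ lies in some $R_\sigma$: restrict its relabeling to words of length one.

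If also $\mu a\sim\mu'b$, then $\mu'(\sigma a)\sim\mu'b$. We may then compose $\sigma$ with the transposition of $\sigma a$ and $b$, and so arrange that $\sigma a=b$.

Thus $S$ is covered by the sets $R_\sigma$ for the permitted $\sigma$, and it lies in one of them. $\square$

A *play* from a subspace $S\subseteq R$ is a pair of words $(u,v)$ of equal length such that $S(u_{\le k},v_{\le k})\subseteq R$ for all $k$, and $S(u,v)\ne0$. We call $u$ its *input*, $v$ its *output* and $S(u,v)$ its *end*. By Theorem 1, every $u$ with $(\mathrm{pr}\,S)u\ne0$ is the input of a play from $S$. The analogous statement holds for outputs.

The input need not determine the output. The next lemma will show that different choices can always be reconciled later. Call words $v,\tilde v$ of equal length *parallel on* $W$ if $Wv\ne0$ and $\mu v_{\le k}\sim\mu\tilde v_{\le k}$ for all $\mu\in W$ and all $k$.

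LEMMA 3. *Let $v,\tilde v$ be parallel on $W\in\mathcal W$. Then they have extensions $vr,\tilde v\tilde r$, parallel on $W$, with $\mu vr=\mu\tilde v\tilde r$ for all $\mu\in W$.*

PROOF. Theorem 1, with $P'=P$, shows that $\sim$ is a closed relation on $V$ with finite classes. Let $\kappa(\mu)$ be the least element of the class of $\mu$, in a fixed lexicographic order. Put

$$Z_n=\kappa(P_{Y_{<n}}Y_n).$$

Thus $Z_n$ records the conditional probability of the letter $Y_n$ and the class of the new prediction.

Given the past $x$, the law of $(Z_n)_{n>0}$ depends only on the class of $P_x$, which is determined by $Z_0$. So $x$ and $(Z_n)_{n>0}$ are conditionally independent given $(Z_n)_{n\le0}$.

Moreover, given $x$ and the whole sequence $Z$, the letter $Y_1$ is uniformly distributed among the letters $a$ with $\kappa(P_xa)=Z_1$. Indeed, these letters have equal probabilities and give the same law to $(Z_n)_{n>1}$. The same applies successively to $Y_2,Y_3,\ldots$.

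Let $Y$ and $\tilde Y$ be conditionally independent copies of the process given $Z$, with pasts $x$ and $\tilde x$. The pair is stationary. Given $Z$, the prediction $P_x$ has finitely many possible values, so its actual value almost surely has positive conditional probability. Hence the event

$$D=\{P_x=P_{\tilde x},\ W_x=W\}$$

has positive probability.

On $D$, the words $v$ and $\tilde v$ produce the same values of $Z_1,\ldots,Z_{|v|}$. By the conditional descriptions above, the probability given $(x,\tilde x)$ that the two futures begin with $v$ and $\tilde v$ is at least $P_x[v]\,|A|^{-2|v|}$. This is almost surely positive on $D$. By Poincaré recurrence, almost surely on $D$ the two predictions coincide at infinitely many later times.

Consequently there are fixed words $r,\tilde r$ of equal length such that, with positive probability, $D$ occurs, the futures begin with $vr$ and $\tilde v\tilde r$, and the predictions coincide at the end of these words. On this event the two copies have the same $Z$. So the measure $\mu=P_x$ satisfies

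$$\mu(vr)_{\le k}\sim\mu(\tilde v\tilde r)_{\le k}\quad\text{for all }k,\qquad \mu vr=\mu\tilde v\tilde r,$$

and $\mu vr\ne0$. The displayed conditions define a finite union of subspaces. By (2), they hold throughout $W$. $\square$

**4. Main result.** A *link* is a subspace $L\subseteq R$ with $\mathrm{pr}\,L\in\mathcal W$ and $\mathrm{pr}'L\in\mathcal W'$. The end of a play from a link is a link.

A nonempty family $\mathcal L$ of links is *merging* if it has three properties:

1. Every play from a member of $\mathcal L$ ends at a member of $\mathcal L$.
2. Any two members with the same first projection admit plays with the same input and the same end.
3. Any two members with the same second projection admit plays with the same output and the same end.

THEOREM 2. *For nonperiodic processes $P$ and $P'$ of finite rank, the following are equivalent:* (a) *they are isomorphic;* (b) *there is a merging family of links;* (c) *there is a finite-state isomorphism from $P$ to $P'$.*

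Clearly (c) implies (a).

PROOF THAT (a) IMPLIES (b). Let $\varphi$ be an isomorphism. It preserves the conditional measures on the fibers of $T$. So for almost every $x$ there is a permutation $\sigma_x$ with $P_x[a]=P'_{\varphi x}[\sigma_xa]$ for all $a$, and with $\varphi(xa)=\varphi(x)\sigma_x(a)$ whenever $P_x[a]>0$. Iterating gives

$$z_x:=(P_x,P'_{\varphi x})\in R.$$

List the maximal subspaces of $R$. Let $L_x$ be the intersection of $W_x\times W'_{\varphi x}$ with the first of them which contains $z_x$. The projections of $L_x$ are enclosures for $P$ and, as a function of $\varphi x$, for $P'$. By Lemma 1 they equal $W_x$ and $W'_{\varphi x}$, so $L_x$ is a link.

If $P_x[a]>0$, the subspace $\{z\in L_x:z(a,\sigma_xa)\in L_{xa}\}$ contains $z_x$ and depends on $x$ in a countably valued way. By (2), its first projection is $W_x$, so it is all of $L_x$. Comparing first projections, we obtain

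(4) $$L_x(a,\sigma_xa)=L_{xa}.$$

Call a link *essential* if it equals $L_x$ with positive probability. Let $\mathcal L$ consist of the ends of all plays, including empty ones, from essential links. Property 1 is immediate. We prove property 2. Property 3 follows in the same way, using $\varphi^{-1}$.

For links with the same first projection, write $L_1\approx L_2$ if any plays from them with a common input can be extended to plays with a common input and a common end. This relation is symmetric, and it passes to the ends of plays with a common input.

It is also transitive. Suppose $L_1\approx L_2\approx L_3$, and that $L_1$ and $L_3$ have been played with input $u$. Play $L_2$ with input $u$ as well. Extend all three plays with a common input until the first two have the same end. Then bring the second and third together, letting the first copy the second.

Reflexivity comes from Lemma 3. Let $(u,v)$ and $(u,\tilde v)$ be plays from a link $L$. Then $v$ and $\tilde v$ are parallel on $\mathrm{pr}'L$. Take extensions $vr,\tilde v\tilde r$ from Lemma 3, applied to $P'$, and extend $(u,v)$ to a play $(uu_1,vr)$. By transitivity of $\sim$, the pair $(uu_1,\tilde v\tilde r)$ is also a play, and it has the same end.

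Every $L\in\mathcal L$ satisfies $L\approx E$ for some essential $E$. To see this, let $L$ be reached from an essential link $E_0$ with input $u$. For almost every $x$ with $L_x=E_0$ we have $P_x[u]>0$. By (4), the essential link $L_{xu}$ is also reached from $E_0$ with input $u$. Since $E_0\approx E_0$, we get $L\approx L_{xu}$.

Now let $L_1,L_2\in\mathcal L$ have the same first projection $W$, and choose essential links $E_i\approx L_i$. Apply Lemma 2 to $f(x)=L_x$, with a future $y$ for which $\beta_y$ is nonzero on $W$. Together with (4), it shows that for large $k$ there are plays from $E_1$ and $E_2$ with input $y_{\le n_k}$ and a common end $E$.

Play $L_1$ and $L_2$ with this input. Both ends are related to $E$ by $\approx$, hence to each other, and so they can be brought together. $\square$

PROOF THAT (b) IMPLIES (c). Let $\mathcal L$ be merging. By property 1 and the remarks after (2), every member of $\mathcal W$ is the first projection of a member of $\mathcal L$. The same holds for $\mathcal W'$ and second projections.

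*Step* 1: *A finite cover.* Let $U\subseteq R$ be the smallest finite union of subspaces containing all members of $\mathcal L$. Let $K_1,\ldots,K_s$ be its maximal subspaces. We will use the following property:

(5) A finite union of subspaces which contains every member of $\mathcal L$ lying in $K_i$ contains $K_i$.

Indeed, that union together with the other $K_j$ contains $U$, and $K_i$ lies in no other $K_j$.

A play $(u,v)$ from $K_i$ sends each member of $\mathcal L$ lying in $K_i$ either to $0$ or to a member of $\mathcal L$. Apply (5) to the inverse image of $U$ under $(u,v)$. It follows that the end of every play from $K_i$ lies in some $K_j$.

*Step* 2: *Two plans.* Fix $W\in\mathcal W$ and let $I=\{i:W\subseteq\mathrm{pr}\,K_i\}$. We claim that there are plays from all the $K_i$, $i\in I$, with a common input $u$ and a common end, such that $Wu\ne0$.

Apply Lemma 2 to $f(x)=W_x$, with a future $y$ for which $\beta_y$ is nonzero on $W$. Fix $i\in I$, and consider the members $L$ of $\mathcal L$ lying in $K_i$ for which $\beta_y$ is nonzero on $\mathrm{pr}\,L$. By (5), $K_i$ lies in the union of their span and $\ker(\beta_y\circ\mathrm{pr})$. It does not lie in that kernel, so finitely many of these links span $K_i$.

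By Lemmas 1 and 2, for large $k$ the word $u_0=y_{\le n_k}$ maps $W$, and the first projections of all these spanning links for all $i\in I$, onto one and the same member of $\mathcal W$.

Play $K_i$ with input $u_0$. The end has first projection $Wu_0$, and it contains a member of $\mathcal L$ with the same first projection. Since $\mathrm{pr}$ is injective on the end, the end equals that member. Property 2 now lets us merge these finitely many links two at a time, playing the others along. This proves the claim.

We call these plays the *input plan*. They may be prolonged by any common play, so we can make the outputs agree in as many final letters as we wish.

In the same way, fix $W'\in\mathcal W'$ and let $I'=\{i:W'\subseteq\mathrm{pr}'K_i\}$. There is an *output plan*, consisting of plays from the $K_i$, $i\in I'$, with a common nonempty output $u'$ and a common end, such that $W'u'\ne0$.

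*Step* 3: *Two markers.* The order of the following choices matters.

First fix the output plan. Almost every past is nonperiodic. So we can choose a word $t'$, longer than $u'$ and having no period at most $|u'|$, such that the set of pasts $x'$ which end in $t'$ and have $W'_{x'}=W'$ has positive $P'$-probability.

Call an occurrence of $t'u'$ *good* if the past $x'$ at the end of $t'$ has $W'_{x'}=W'$. Good occurrences have positive probability. By ergodicity, there is an $\ell$ such that a given interval of length $\ell$ contains one with probability greater than $3/4$.

Next fix the input plan, with input $u$, so that its outputs agree in their last $|t'|$ letters.

Finally choose a word $t$, longer than $u$ and having no period at most $|u|$, such that

$$B=\{x:x\text{ ends in }t,\ W_x=W\}$$

has positive probability and

(6) $$N\,P(t)<1/8,\qquad\text{where }N=|u|+\ell+|t|.$$

Since $h(P)>0$, the Shannon–McMillan–Breiman theorem shows that a long enough suffix of almost any $x$ with $W_x=W$ will do.

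*Step* 4: *The machine.* We first build a base machine. Each of its states $p$ carries a subspace $K(p)$, contained in some $K_{i(p)}$. It has three kinds of states:

- a resting state for each $i\le s$, carrying $K_i$;
- an input-plan state for each $i\in I$ and $0\le k<|u|$, carrying the subspace reached after $k$ steps of the planned play from $K_i$;
- an output-plan state for each $i\in I'$ and $0\le k<|u'|$, defined likewise.

At each state choose a permutation satisfying (3). At a plan state, choose it to send the planned input letter to the planned output letter, as Theorem 1 allows.

On the planned letter, a plan state passes to the next state of its play. At the end of a plan, all its plays pass to one resting state whose subspace contains their common end. Every other transition goes to a resting state whose subspace contains the image of $K(p)$. Such states exist by Step 1.

A state $q$ of the full machine consists of a base state, a record of the last $|t|$ input letters, and a record of the last $|t'|$ output letters. It takes its permutation $\sigma_q$ and its subspace $K(q)$ from its base state.

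On reading a letter, the machine updates all three parts. Let $p$ be the updated base state. The machine then makes at most one jump:

- If the input record is $t$ and $i(p)\in I$, it replaces $p$ by the initial input-plan state for $i(p)$.
- If the input record is not $t$, the output record is $t'$, $p$ is not an input-plan state, and $i(p)\in I'$, it replaces $p$ by the initial output-plan state for $i(p)$.

A jump can only enlarge the subspace carried. So for every state $q$ and letter $a$,

(7) $$K(q)(a,\sigma_qa)\subseteq K(\delta(q,a))\subseteq R.$$

*Step* 5: *The input past determines the state.* Put

$$\Omega(x)=\{q:P_x\in\mathrm{pr}\,K(q)\}.$$

This set is almost surely nonempty. By (1) and (7), $\delta(\Omega(x),a)\subseteq\Omega(xa)$ when $P_x[a]>0$.

Let $\Omega_m(x)$ be the set of states reached from $\Omega(T^mx)$ by reading the last $m$ letters of $x$. These finite sets decrease to a nonempty set $\Omega_\infty(x)$, and

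$$\Omega_\infty(xa)=\delta(\Omega_\infty(x),a).$$

The size of $\Omega_\infty$ cannot increase with time, so by ergodicity it is almost surely constant.

Let $x\in B$. Every state in $\Omega_\infty(x)$ has input record $t$. Its base state $p$ before any jump satisfies $P_x\in\mathrm{pr}\,K_{i(p)}$, so (2) gives $i(p)\in I$ for almost every such $x$. Thus all these states are at the start of the input plan.

Now read $u$, which has positive conditional probability. No occurrence of $t$ ends during $u$, because $t$ has no period at most $|u|$. Jumps to the output plan are disabled until the input plan is complete. At completion the base states and both records agree.

So $\Omega_\infty(xu)$ is a singleton, and therefore $\Omega_\infty(x)=\{q(x)\}$ for almost every $x$. We have $q(xa)=\delta(q(x),a)$.

*Step* 6: *The output has law $P'$.* Put $Q_n=q(Y_{\le n})$ and $Y'_{n+1}=\sigma_{Q_n}(Y_{n+1})$. The map $\chi:Y_{\le0}\mapsto Y'_{\le0}$ commutes with $T$.

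Let $\mu'_x\in V'$ be the measure with $(P_x,\mu'_x)\in K(q(x))$. Suppose that the machine, started at $q(x)$, turns the word $w$ into $w'$. By (7), $P_xw\sim\mu'_xw'$, and so $P_x[w]=\mu'_x[w']$. Thus $\mu'_x$ is the conditional law of the output future given $x$.

Averaging over $x$, the law of the output future belongs to $V'$. It is stationary and absolutely continuous with respect to the ergodic law $P'$, so it equals $P'$.

Since $Y'$ is a factor of $Y$,

$$h(P)\ge h(P')=H(Y'_1\mid Y'_{\le0})\ge H(Y'_1\mid Y_{\le0})=H(Y_1\mid Y_{\le0})=h(P).$$

Equality holds throughout, which means that

(8) $Y'_{n+1}$ is conditionally independent of $Y_{\le n}$ given $Y'_{\le n}$.

Applying (8) at successive times gives $\mu'_x=P'_{\chi x}$. Hence

(9) $$(P_x,P'_{\chi x})\in K(q(x)).$$

*Step* 7: *The output past determines the state.* Let $\theta_n$ be the conditional probability, given $Y'_{\le n}$, of the value actually taken by $Q_n$. The state $Q_{n+1}$ is a function of $Q_n$ and $Y'_{n+1}$, so (8) gives $\theta_{n+1}\ge\theta_n$.

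By ergodicity, $\theta_n$ is almost surely a constant $\theta$. All atoms of the conditional law of $Q_n$ then have mass $\theta$, so $1/\theta$ is an integer. To prove that $\theta=1$, it is enough to show that $\theta>1/2$.

Take two runs of the machine up to time $N$, conditionally independent given their common output $Y'_{\le N}$. They are in the same state at time $N$ with probability $\theta$. By (6) and the choice of $\ell$, with probability greater than $3/4-2/8=1/2$ both of the following hold:

- neither input has an occurrence of $t$ ending at a time in $[1,N]$;
- the output has a good occurrence of $t'u'$ within $(|u|,|u|+\ell]$.

On this event, neither run is in an input-plan state at any time from $|u|$ to $N$. At the end of the good occurrence of $t'$, let $p$ be the updated base state of either run. By (9) and (1), the current output prediction lies in $\mathrm{pr}'K(p)$. So (2), applied to $P'$, gives $i(p)\in I'$ almost surely. Both runs therefore start the output plan.

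The next output letters are $u'$, and no occurrence of $t'$ ends during them. So both runs complete the plan and reach the same base state. From then until time $N$ they have the same base states and outputs, and hence the same inputs. At least $|t|$ steps remain, so their records also agree at time $N$.

Thus $\theta=1$, and $Q_n$ is a function of $Y'_{\le n}$. Since $Y_{n+1}=\sigma_{Q_n}^{-1}(Y'_{n+1})$, the map $\chi$ is invertible. It is the required finite-state isomorphism. $\square$

**5. The decision problem.** We turn to the second assertion of Theorem A. Three known results are needed. The first two concern finite Markov chains with labeled transitions and rational data.

- It is decidable whether two initial distributions give the same law to the sequence of labels [19].
- It is decidable whether they give mutually singular laws [7].
- It is undecidable whether a probabilistic finite automaton with rational transition probabilities accepts some word with probability exactly $1/2$ (see [10]).

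We also use the function $J(x)=P_{Tx}[x_0]$. As seen at the start of the proof of Theorem 2, every isomorphism satisfies $J'\circ\varphi=J$.

THEOREM 3. *The set of isomorphic pairs of hidden Markov chains with rational matrices is recursively enumerable but undecidable. The number of states needed in a finite-state isomorphism has no computable bound in terms of the data.*

PROOF. We first show how to decide whether a given machine realizes an isomorphism from $P$ to $P'$. Let $S_n$ be the hidden state of the first process, and feed $Y$ to the machine. Then $(S_n,Q_n)$ is a finite Markov chain. Each of its recurrent classes gives a stationary process $(Y_n,Y'_n,Q_n)$ with rational data.

The machine realizes an isomorphism if and only if, for some recurrent class, $Y'$ has law $P'$ and $Q_0$ is both a function of $Y_{\le0}$ and a function of $Y'_{\le0}$. Sufficiency is clear. For necessity, note that a finite-state isomorphism makes $(S_n,q(Y_{\le n}))$ a stationary ergodic version of this Markov chain.

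The condition on the law of $Y'$ is decidable by [19]. The state $Q_0$ is a function of $Y_{\le0}$ exactly when the conditional laws of $(Y_0,Y_{-1},\ldots)$, given the various values of $Q_0$, are mutually singular. These are laws of label sequences of the time-reversed chain, so [7] applies. The same holds for $Y'$.

By Theorem 2, testing all machines in turn halts exactly on the isomorphic pairs. A computable bound on the number of states would turn this into a decision procedure. It remains to prove undecidability.

Take a probabilistic automaton with letters $1,\ldots,m$ and a single initial state, from which all its states are reachable. Let $g(w)$ be the probability that it accepts $w$. Choose a rational $\gamma>0$ and distinct rationals $p_1,\ldots,p_m>2\gamma$ with $\sum_i p_i+3\gamma=1$.

Define a hidden Markov chain $Y$ on the states of the automaton, with two extra letters $c$ and $d$. With probability $p_i$ it emits $i$ and moves as the automaton does on that letter. It emits $c$ and $d$ with probabilities $2\gamma$ and $\gamma$ from an accepting state, and with probabilities $\gamma$ and $2\gamma$ from any other state. After $c$ or $d$ it returns to the initial state.

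Call the word $w$ emitted since the last $c$ or $d$ the *current block*. Given the past, the next letter is $i$, $c$ or $d$ with respective probabilities

(10) $$p_i,\qquad\gamma(1+g(w)),\qquad\gamma(2-g(w)).$$

Let $Y'_n=(Y_n,\varepsilon_n)$, where the bit $\varepsilon_n$ changes exactly when $Y_n=c$, and $\varepsilon_0$ is uniform and independent of $Y$. This too is a hidden Markov chain with irreducible hidden chain. We claim that $Y$ and $Y'$ are isomorphic if and only if $g$ takes the value $1/2$.

Suppose it does not. The values $J(T^nx)$, $n\ge0$, identify the letters $1,\ldots,m$ and the positions of the other letters. They therefore identify all blocks. By (10), they then distinguish $c$ from $d$. So these values generate the past of $Y$. For $Y'$ the corresponding values are independent of $\varepsilon_0$ and do not generate the past. Hence there is no isomorphism.

Suppose instead that $g(w_0)=1/2$. Obtain $\hat Y_n$ from $Y_n$ by exchanging $c$ and $d$ whenever the block preceding time $n$ is $w_0$ and $\varepsilon_{n-1}=1$. This changes neither the blocks nor the probabilities (10), so $\hat Y$ has the law of $Y$.

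Whenever a block $w_0$ is terminated at time $n$, we have $\varepsilon_n=1$ if and only if $\hat Y_n=c$. From that time on, $\hat Y$ determines $Y$ and $\varepsilon$ recursively. Such times occur infinitely often in the past, so $Y'\mapsto\hat Y$ is an isomorphism. $\square$

**6. Three examples and a question.** Our first example shows that isomorphic hidden Markov chains need not be finitarily isomorphic. (A map is *finitary* if each output letter is almost surely determined by finitely many input letters.) Take

$$M(0)=\begin{pmatrix}1/6&0\\0&1/3\end{pmatrix},\qquad M(1)=\begin{pmatrix}1/3&0\\0&1/6\end{pmatrix},\qquad M(2)=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}.$$

As in an example of Kaijser [12], the hidden state is revealed only statistically. The occurrences of $2$ tell us at which earlier times the state was equal to its present value. The relative frequency of $0$ and $1$ at those times then identifies that value. So $Y$ is isomorphic to the Markov chain $(Y_n,S_n)$, by a machine with two states.

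For the Markov chain, $J$ depends on two letters. For $Y$, it takes both values $1/6$ and $1/3$ with positive probability on every cylinder ending in $0$. Hence no isomorphism from $Y$ to the Markov chain is finitary.

The second example shows that a given isomorphism need not itself be finite-state. Let $Y$ be independent and uniform on $\{0,1,2\}$, and let $C$ be a set of positive integers. Exchange $0$ and $1$ whenever the length of the immediately preceding run of $2$'s belongs to $C$. This gives uncountably many automorphisms.

Only countably many automorphisms are finite-state. Indeed, for a given machine, ergodicity implies that two state functions $q(x)$ agree either almost everywhere or almost nowhere, so there are at most $|Q|$ of them.

The third example shows that the existence of links is not enough in Theorem 2. Let $Y$ be independent on $\{0,1\}$ with $P(1)=1/3$, and let $Y'$ record $Y_n$ together with a running parity of the $1$'s. There are exactly two links, and they have the same first projection. Input $0$ fixes each of them and input $1$ exchanges them. So no family is merging, and the processes are not isomorphic.

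The undecidability in Theorem 3 relies on the matrices $M(c)$ and $M(d)$, which have rank one and give positive probability to individual predictions. Is one-sided isomorphism decidable for hidden Markov chains all of whose nonzero matrices $M(a)$ are invertible?
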